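\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{thm-int}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\rH}{\mathrm H}
\newcommand{\bK}{\bar{\mathrm K}}
\newcommand{\oo}{\mathfrak o}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\trdeg}{\mathrm{tr\,deg}}
\newcommand{\ra}{\rightarrow}

\begin{document}
\title[Centralizers and universal spaces]{Centralizers and universal spaces for unramified cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

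\begin{abstract}
We give a short proof of the theorem of Bogomolov and Tschinkel on universal spaces for unramified cohomology of function fields over $\bar{\F}_p$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix distinct primes $\ell$ and $p$, and put $k=\bar{\F}_p$. In topology, a cohomology class is the pullback of a tautological class on an Eilenberg--MacLane space. The Bloch--Kato conjecture provides a counterpart for a function field $K=k(X)$: every class in $\rH^i(G_K,\Z/\ell^n)$ is pulled back from a finite abelian quotient of the absolute Galois group $G_K$. For birational geometry the relevant classes are the \emph{unramified} ones \cite{bog-stable}, \cite{cto}, and one would like to obtain them from classes which are themselves unramified. This was achieved by Bogomolov and Tschinkel \cite{bt}:

\begin{thm-int}
Let $K=k(X)$ be a function field and $\alpha\in\rH^i_{nr}(G_K,\Z/\ell^n)$, with $i\ge 2$. There is a finite quotient $G^c$ of $G_K$, a central extension of an abelian $\ell$-group $G^a$, such that $\alpha$ is induced from a class on $G^a$ which becomes unramified on $G^c$.

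Moreover, $G^a$ acts on a finite product $\bP=\prod_{j\in J}\bP(V_j)$, projectively on each factor, and $\alpha$ is the pullback of an unramified class under a rational map $X\dashrightarrow\bP^\circ/G^a$, where $\bP^\circ\subset \bP$ is the locus of free action.
\end{thm-int}

The complete statement, with the converse, is Theorem~\ref{thm:main}; it contains Theorem 7.1 of \cite{bt} and the theorem in the introduction of that paper.

The original argument follows configurations of liftable subgroups through the finite quotients of $G_K$, and represents $\alpha$ on the charts of a projective model. It relies on the classification of commuting pairs, the Bloch--Ogus theorem, prime-to-$\ell$ alterations, and an equivariant resolution of singularities.

Here we work with one Galois element at a time. Let $\G^c_K$ be the maximal pro-$\ell$ quotient of $G_K$ of nilpotency class at most two. We prove:
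\begin{quote}
\emph{for every $\sigma\in\G^c_K$, the restriction of $\alpha$ to the centralizer $C$ of $\sigma$ is inflated from $C/\overline{\langle\sigma\rangle}$.}
\end{quote}
This property descends to a finite quotient for formal reasons, and there it forces all residues to vanish. To verify it for a given $\sigma$ one needs a single valuation, so there is nothing to glue and no smooth projective model is required. Beyond textbook material we use two results, both also used in \cite{bt}: the Bloch--Kato conjecture (Theorem~\ref{thm:bk}) and local uniformization after a finite extension (Theorem~\ref{thm:kk}). The required valuation is constructed from scratch.

Several ideas are borrowed. The spaces $\bP/G^a$, and the plan of combining the Bloch--Kato conjecture, valuations and compactness, are from \cite{bt}. Testing ramification on centralizers in a finite group goes back to Bogomolov \cite{bog-stable} and Peyre \cite{peyre}. The fact that commuting elements come from valuations is due to Bogomolov and Tschinkel \cite{bt-commute}. Our proof of it follows the outline given by Topaz \cite[Section 2]{topaz}, which combines plane projective geometry with the rigid elements of Ware \cite{ware} and Arason--Elman--Jacob \cite{aej}. The statements in Sections~\ref{sect:rigid} and \ref{sect:pairs} are thus not new, but both steps become short for $\Q_\ell$-valued characters in characteristic $p$. What we add is the reduction to the assertion displayed above, and its direct proof.

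The paper is organized as follows. Section~\ref{sect:unram} fixes notation, and Section~\ref{sect:cent} contains the group theory. In Sections~\ref{sect:rigid} and \ref{sect:pairs} we attach a valuation to a character of $K^\times$. In Section~\ref{sect:galois} we express an unramified class through the units of an arbitrary valuation. The theorem is proved in Section~\ref{sect:main}.

\section{Unramified cohomology}
\label{sect:unram}

A \emph{function field} is a finitely generated extension of $k$. All of its valuations are trivial on $k$, because $k^\times$ is torsion. Cohomology is taken with coefficients in $\Z/\ell^n$, and homomorphisms of profinite groups are continuous. We fix a compatible system of primitive $\ell^s$-th roots of unity in $k$, and ignore Tate twists.

A discrete valuation $\nu$ of a function field $F$, with residue field $\kappa_\nu$, is \emph{divisorial} if $\trdeg_k(\kappa_\nu)=\trdeg_k(F)-1$. Let $I_\nu\subset D_\nu\subset G_F$ be its inertia and decomposition groups. The kernel of the residue map
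$$
\partial_\nu:\rH^i(G_F)\ra\rH^{i-1}(G_{\kappa_\nu})
$$
consists of the classes whose restriction to $D_\nu$ is inflated from $D_\nu/I_\nu$ (see \cite[Part I, \S\S 7--8]{gms} for residues). The group $\rH^i_{nr}(G_F)$ of \emph{unramified} classes is the intersection of these kernels over all divisorial $\nu$. The next two lemmas are standard.

\begin{lemm}
\label{lemm:ext}
Let $F\subset F'$ be function fields and $\alpha\in\rH^i(G_F)$. If $\alpha$ is unramified, then so is $\alpha_{F'}$. The converse holds if $F'/F$ is purely transcendental.
\end{lemm}

\begin{proof}
Let $\nu'$ be a divisorial valuation of $F'$. If it is trivial on $F$, then $\partial_{\nu'}(\alpha_{F'})=0$. Otherwise $\nu'|_F=e\nu$ with $\nu$ discrete, and $\nu$ is divisorial since $\trdeg(\kappa_{\nu'}/\kappa_\nu)\le\trdeg(F'/F)$. In this case
$$
\partial_{\nu'}(\alpha_{F'})=e\cdot\partial_\nu(\alpha)_{\kappa_{\nu'}}.
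$$
For the converse, take for $\nu'$ the Gauss extension of a given $\nu$. Then $e=1$, and $\kappa_{\nu'}/\kappa_\nu$ is purely transcendental, so that restriction to $\kappa_{\nu'}$ is injective.
\end{proof}

Let $G$ be a finite $\ell$-group, $V$ a faithful representation over $k$, and $V^\circ\subset V$ a nonempty $G$-stable open subset with free action. The torsor $V^\circ\ra V^\circ/G$ turns a class $\beta\in\rH^i(G)$ into a class $\beta_V\in\rH^i_{et}(V^\circ/G)$. We call $\beta$, and $\beta_V$, \emph{unramified} if the restriction of $\beta_V$ to the generic point is unramified. In the notation of \cite{bt}, this means that the stable class of $\beta$ lies in $\rH^i_{s,nr}(G)$.

\begin{lemm}
\label{lemm:twist}
Let $F$ be a function field and $\rho:G_F\ra G$ a homomorphism.
\begin{enumerate}
\item There is a $k$-morphism $\Spec(F)\ra V^\circ/G$ under which $\beta_V$ pulls back to $\rho^*\beta$.
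\item If $\beta$ is unramified, then so is $\rho^*\beta$.
\end{enumerate}
In particular, whether $\beta$ is unramified does not depend on $V$.
\end{lemm}

\begin{proof}
Let $T\ra\Spec(F)$ be the $G$-torsor defined by $\rho$, and put $W=(T\times_k V^\circ)/G$. By Hilbert 90, $W$ is a dense open subset of an affine space over $F$. The torsors $T$ and $V^\circ$ both pull back to $T\times_k V^\circ\ra W$, so $\rho^*\beta$ and $\beta_V$ have the same pullback to $W$. As $F$ is infinite, $W$ has an $F$-point, which gives (1). For (2), apply the two parts of Lemma~\ref{lemm:ext} to $k(V)^G\subset F(W)$ and to $F\subset F(W)$, respectively.
\end{proof}

\section{Centralizers}
\label{sect:cent}

\begin{defn}
Let $G$ be a profinite group and $g\in G$, with centralizer $C_G(g)$. A class $\beta\in\rH^i(G)$ is \emph{unramified at $g$} if its restriction to $C_G(g)$ is inflated from $C_G(g)/\overline{\langle g\rangle}$.
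\end{defn}

\begin{lemm}
\label{lemm:criterion}
Let $G$ be a finite $\ell$-group. If $\beta\in\rH^i(G)$ is unramified at every element of $G$, then it is unramified.
\end{lemm}

\begin{proof}
Let $F=k(V)^G$, with its projection $\rho:G_F\ra G$, and let $\nu$ be a divisorial valuation of $F$. Wild inertia is a pro-$p$ group, so $\rho$ kills it. Tame inertia is procyclic, and $D_\nu$ acts on it trivially since $k$ contains the roots of unity. Hence $\rho(I_\nu)=\langle g\rangle$ and $\rho(D_\nu)\subset C_G(g)$ for some $g\in G$. Therefore $\rho^*\beta|_{D_\nu}$ is inflated from $D_\nu/I_\nu$.
\end{proof}

\begin{lemm}
\label{lemm:compact}
Let $\G$ be a profinite group, $G_0$ a finite quotient, and $\beta\in\rH^i(G_0)$. Assume that the inflation of $\beta$ to $\G$ is unramified at every element of $\G$. Then the same holds for some finite intermediate quotient $\G\ra G\ra G_0$.
\end{lemm}

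\begin{proof}
For each such $G$, let $B_G\subset G$ be the set of elements at which the inflation $\beta_G$ is not unramified. A transition map $G'\ra G$ with $g'\mapsto g$ sends $C_{G'}(g')$ into $C_G(g)$ and $\langle g'\rangle$ onto $\langle g\rangle$, so it sends $B_{G'}$ into $B_G$. If none of the finite sets $B_G$ is empty, there is an element
$$
\sigma=(\sigma_G)\in\varprojlim B_G\subset\G.
$$
We have
$$
C_\G(\sigma)=\varprojlim C_G(\sigma_G),\qquad
C_\G(\sigma)/\overline{\langle\sigma\rangle}=\varprojlim C_G(\sigma_G)/\langle\sigma_G\rangle .
$$
Cohomology converts these inverse limits into direct limits \cite[I.2.2, Proposition 8]{serre}. By assumption, $\beta|_{C_\G(\sigma)}$ is the inflation of a class $\gamma$ on the second group. Thus $\gamma$ is defined at some finite level, and at a further finite level $G$ its inflation equals $\beta_G|_{C_G(\sigma_G)}$. This contradicts $\sigma_G\in B_G$.
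\end{proof}

\section{Rigid subgroups}
\label{sect:rigid}

From now on, $K$ is a function field. The following is a special case of the construction in \cite{ware} and \cite[Theorem 2.16]{aej}.

\begin{lemm}
\label{lemm:rigid}
Let $H\subset K^\times$ be a subgroup such that $K^\times/H$ is torsion-free and
$$
1+x\in H\cup xH\quad\text{for all}\quad x\in K^\times\setminus H.
$$
Put $P=\{x\in K^\times\setminus H\mid 1+x\in H\}$. Then there is a valuation ring $(\oo,\mm)$ of $K$ such that $\oo^\times\subset H$ and the group $1+\mm$ is generated by $1+P$.
\end{lemm}

\begin{proof}
Note that $-1\in H$, that $K^\times\setminus H$ is the disjoint union of $P$ and $P^{-1}$, and that $a+b\in aH\cup bH$ whenever $aH\ne bH$. We first show that
\begin{equation}
\label{eqn:xy}
1-xy\in H\quad\text{for all}\quad x,y\in P.
\end{equation}
The element
$$
1-xy=(1+x)-x(1+y)=(1+y)-y(1+x)
$$
lies in $H\cup xH$ and in $H\cup yH$. If it is not in $H$, it lies in $xH=yH$. But then $xyH=x^2H\ne H$, so it also lies in $H\cup x^2H$, which is disjoint from $xH$. This proves \eqref{eqn:xy}.

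Taking $y=x$ gives $1-x\in H$, so $P=-P$. Hence, for $x,y\in P$,
\begin{itemize}
\item $1+xy\in H$, and $xy\in P$ unless $xy\in H$;
\item $x/(1+x)\in P$, because $1-x/(1+x)=1/(1+x)$.
\end{itemize}
Among any $x,y,z\in P$, some two have their product outside $H$, and thus in $P$; otherwise $x^2=(xy)(xz)/(yz)\in H$. Therefore the set
$$
\mm=\{0\}\cup P\cup\{xy\mid x,y\in P\}
$$
is closed under multiplication. Moreover $\mm=-\mm$ and $1+\mm\subset H$, so $1\notin\mm$. Put
$$
\oo=\{z\in K\mid z\mm\subset\mm\}.
$$
This set is closed under multiplication and contains $\pm1$ and $\mm$. We claim that, for $z\in K^\times$,
\begin{equation}
\label{eqn:inverse}
z\notin\oo\iff z^{-1}\in\mm.
\end{equation}
If $z^{-1}\in\mm$, then $z\notin\oo$ since $1\notin\mm$. Conversely, let $z\notin\oo$. If $z\notin H$, then $z\notin P$ gives $z^{-1}\in P$. If $z\in H$, choose $x\in P$ with $zx\notin P$; then $(zx)^{-1}\in P$ and $z^{-1}=x\cdot(zx)^{-1}\in\mm$.

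Next, $1+\oo\subset\oo$. Indeed, suppose that $z\in\oo$ and $1+z\notin\oo$. By \eqref{eqn:inverse} we can write $(1+z)^{-1}=xy$, with $x\in P$ and $y\in P\cup\{-1\}$. Then
$$
1+y^{-1}=1+(1+z)x=(1+x)\Bigl(1+z\cdot\frac{x}{1+x}\Bigr)\in H\cdot(1+\mm)\subset H,
$$
which is false both for $y\in P$ and for $y=-1$.

For nonzero $a,b\in\oo$ we may assume $b/a\in\oo$, by \eqref{eqn:inverse}, and then $a+b=a(1+b/a)\in\oo$. Thus $\oo$ is a valuation ring, with maximal ideal $\mm$. The elements of $P\cup P^{-1}$ are not units, so $\oo^\times\subset H$. Finally, for $x,y\in P$,
$$
1-xy=(1+x)(1+x'),\qquad x'=-x\,\frac{1+y}{1+x}.
$$
Here $x'\in x\oo^\times$ lies in $\mm$ but not in $H$, hence in $P$. So $1+P$ generates $1+\mm$.
\end{proof}

\section{Alternating pairs}
\label{sect:pairs}

In this section, a \emph{character} is a homomorphism $K^\times\ra\Q_\ell$; it necessarily vanishes at $-1$. Two characters $\sigma,\tau$ \emph{alternate} if
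$$
\sigma(x)\tau(1+x)=\sigma(1+x)\tau(x)\quad\text{for all}\quad x\ne0,-1.
$$
A character $\tau$ is \emph{rigid} if, for every $x\neq 0,-1$, two of the three numbers $0,\tau(x),\tau(1+x)$ coincide.

\begin{lemm}
\label{lemm:plane}
Let $\sigma,\tau$ alternate. Assume that, for some $x$, the numbers $0,\sigma(x),\sigma(1+x)$ are distinct and $\tau(x)=0$. Then $\tau$ is rigid.
\end{lemm}

\begin{proof}
Consider $\Phi=(\sigma,\tau):K^\times\ra\Q_\ell^2\subset\bP^2(\Q_\ell)$. Applying the alternating condition to $\pm b/a$, we see that
\begin{quote}
if $\Phi(a)\ne\Phi(b)$, then $a\pm b\ne0$, and $\Phi(a\pm b)$ lies on the line through $\Phi(a)$ and $\Phi(b)$.
\end{quote}
Suppose that $0,\tau(y),\tau(1+y)$ are distinct for some $y$. Then $\Phi(1),\Phi(x),\Phi(y)$ form a triangle, and $\Phi(1+x),\Phi(1+y)$ are points of its two sides through $\Phi(1)$, different from the vertices. Choose a new affine chart of $\bP^2(\Q_\ell)$ in which $\Phi(x)$ and $\Phi(y)$ are the horizontal and vertical points at infinity, and
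$$
\Phi(1)=(0,0),\quad\Phi(1+x)=(1,0),\quad\Phi(1+y)=(0,1).
$$
Since $x-y=(1+x)-(1+y)$, the point $\Phi(x-y)$ is the point at infinity of slope $-1$.

We now perform von Staudt's construction of addition. Put $a_j=1+jx$ and $b_j=1+jx+y$. The identities
$$
a_{j+1}=a_j+x=b_j+(x-y),\qquad b_{j+1}=b_j+x=a_{j+1}+y
$$
exhibit $\Phi(a_{j+1})$, and then $\Phi(b_{j+1})$, as the intersection of two distinct lines. By induction, $a_j$ and $b_j$ are nonzero and
$$
\Phi(a_j)=(j,0),\qquad\Phi(b_j)=(j,1)\qquad\text{for all}\quad j\ge0.
$$
But $a_p=a_0$ in $K$, whereas $p\ne0$ in $\Q_\ell$.
\end{proof}

\begin{prop}
\label{prop:valuation}
Let $\sigma$ be a character and $D$ the $\Q_\ell$-vector space of all characters alternating with $\sigma$. There is a valuation ring $(\oo,\mm)$ of $K$ such that
\begin{enumerate}
\item every $\tau\in D$ vanishes on $1+\mm$;
\item either $\sigma$ vanishes on $\oo^\times$, or every $\tau\in D$ agrees on $\oo^\times$ with a multiple of $\sigma$.
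\end{enumerate}
\end{prop}

\begin{proof}
We choose a subspace $E\subset D$ consisting of rigid characters. If $\sigma$ is rigid, let $E=\Q_\ell\sigma$. If not, fix $x$ with $0,\sigma(x),\sigma(1+x)$ distinct and let $E=\{\tau\in D\mid\tau(x)=0\}$; then Lemma~\ref{lemm:plane} applies, and $D=E+\Q_\ell\sigma$.

Let $H\subset K^\times$ be the common kernel of $E$, so that $K^\times/H$ is torsion-free. Given $y\ne0,-1$, each element of $E$ vanishes at one of $y$, $1+y$, $(1+y)/y$. A $\Q_\ell$-vector space is not a union of three proper subspaces, so one of these three elements lies in $H$. Thus Lemma~\ref{lemm:rigid} applies and gives a valuation ring with $\oo^\times\subset H$. This proves (2).

For (1), it suffices to show that $D$ vanishes at $1+y$ for $y\in P$. Choose $\tau_0\in E$ with $\tau_0(y)\ne0$. Since $\tau_0(1+y)=0$, every character alternating with $\tau_0$ vanishes at $1+y$. If $\sigma$ is rigid, this covers all of $D$. Otherwise it covers $\sigma$, which is enough, as $E$ vanishes at $1+y\in H$.
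\end{proof}

\section{Galois cohomology and symbols}
\label{sect:galois}

For a function field $F$, let $\bK_*(F)$ be its Milnor $\mathrm K$-ring modulo $\ell^n$. Since $-1$ is an $\ell^n$-th power, $\{f,f\}=\{f,-1\}=0$, and $\bK_*(F)$ is a quotient of $\wedge^*(F^\times)$. Kummer theory attaches to $f\in F^\times$ a homomorphism $\chi_f:G_F\ra\Z_\ell$. The Bloch--Kato conjecture, proved by Voevodsky, Rost and Weibel, reads:

\begin{thm}[\cite{voevodsky}, \cite{hw}]
\label{thm:bk}
The assignment $\{f\}\mapsto\chi_f\bmod\ell^n$ defines an isomorphism of rings $\bK_*(F)\ra\rH^*(G_F)$.
\end{thm}

We identify the two rings. Up to sign, $\partial_\nu$ becomes the tame symbol \cite[Chapter 7]{gs}: for a uniformizer $t$ and units $u_j$,
$$
\partial_\nu\{t,u_2,\ldots,u_i\}=\{\bar u_2,\ldots,\bar u_i\},\qquad
\partial_\nu\{u_1,\ldots,u_i\}=0.
$$

Recall that $\G^c_K$ is the maximal pro-$\ell$ quotient of $G_K$ of nilpotency class at most two. Each $\chi_f$ factors through $\G^c_K$, and each $\sigma\in\G^c_K$ defines a character of $K^\times$ by $\sigma(f):=\chi_f(\sigma)$.

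\begin{lemm}
\label{lemm:heisenberg}
The assignment $\{f\}\mapsto\chi_f\bmod\ell^n$ defines a ring homomorphism
$$
h:\bK_*(K)\ra\rH^*(\G^c_K).
$$
Commuting elements of $\G^c_K$ define alternating characters.
\end{lemm}

\begin{proof}
Let $x\ne0,1$ and $s\ge1$. By the Steinberg relation in $\rH^2(G_K,\Z/\ell^s)$, there is a continuous function $c:G_K\ra\Z/\ell^s$ with
\begin{equation}
\label{eqn:cochain}
c(\sigma\tau)=c(\sigma)+c(\tau)+\chi_x(\sigma)\chi_{1-x}(\tau).
\end{equation}
This says that $\chi_x$, $\chi_{1-x}$ and $c$ are the entries of a homomorphism from $G_K$ to the unipotent upper triangular $3\times3$ matrices over $\Z/\ell^s$. That is an $\ell$-group of class two, so $c$ factors through $\G^c_K$. Taking $s=n$, we see that the Steinberg relation holds in $\rH^2(\G^c_K)$. If $\sigma\tau=\tau\sigma$ in $\G^c_K$, then \eqref{eqn:cochain} gives $\sigma(x)\tau(1-x)\equiv\tau(x)\sigma(1-x)$ modulo every $\ell^s$.
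\end{proof}

Our only geometric tool is the following theorem of Knaf and Kuhlmann.

\begin{thm}[{\cite[Theorem 1.2 and Corollary 1.3]{kk}}]
\label{thm:kk}
Let $\oo$ be a valuation ring of $K$ and $\mathcal F\subset\oo\setminus\{0\}$ a finite set. There exist a finite extension $L/K$, an extension $\oo'$ of $\oo$ to $L$, and the local ring $A\subset\oo'$ of a smooth point on a model of $L$, dominated by $\oo'$, such that
\begin{itemize}
\item the residue field of $\oo'$ is finite and purely inseparable over that of $\oo$, and the quotient of the value groups is a finite $p$-group;
\item $A$ has a regular system of parameters $t_1,\ldots,t_r$ such that each $f\in\mathcal F$ is a unit of $A$ times a monomial in $t_1,\ldots,t_r$.
\end{itemize}
\end{thm}

\begin{prop}
\label{prop:units}
Let $\alpha\in\bK_i(K)$ be unramified and let $(\oo,\mm)$ be any valuation ring of $K$. Let $R$ be the quotient of $\bK_*(K)$ by the ideal generated by all $\{f\}$ with $f\in1+\mm$. Then the image of $\alpha$ in $R$ is a sum of symbols $\{u_1,\ldots,u_i\}$ with $u_j\in\oo^\times$.
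\end{prop}

\begin{proof}
We may assume that $\oo\ne K$. Lift $\alpha$ to $\omega\in\wedge^i(K^\times)$, express $\omega$ through finitely many elements of $\oo$, and apply Theorem~\ref{thm:kk} to these. In $\wedge^i(L^\times)$ we obtain
\begin{equation}
\label{eqn:expand}
\omega=\sum_{I\subset\{1,\ldots,r\}}t_I\wedge\beta_I,\qquad
t_I=\bigwedge_{s\in I}t_s,\quad\beta_I\in\wedge^*(A^\times).
\end{equation}
Let $\kappa$ be the residue field of $A$ and $\bar\beta_I\in\bK_*(\kappa)$ the reduction of $\beta_I$.

We claim that $\bar\beta_I=0$ for $I\ne\emptyset$. Reorder the parameters so that $1\in I$. Let $L_s$ be the fraction field of $A/(t_1,\ldots,t_s)$, so that $L_0=L$ and $L_r=\kappa$. The parameter $t_s$ defines a discrete valuation of $L_{s-1}$ with residue field $L_s$; let $\partial_s$ be its tame symbol. For $s=1,\ldots,r$ in turn, apply
$$
\xi\mapsto\partial_s(\xi)\quad\text{if }s\in I,\qquad
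\xi\mapsto\partial_s(\{t_s\}\cdot\xi)\quad\text{if }s\notin I.
$$
The composite $\bK_*(L)\ra\bK_*(\kappa)$ sends the term of \eqref{eqn:expand} indexed by $I$ to $\pm\bar\beta_I$, and all other terms to $0$. On the other hand, it begins with a divisorial residue, which kills $\alpha_L$ by Lemma~\ref{lemm:ext}. The claim follows.

It remains to return from $L$ to $K$. Let $\mm'$ be the maximal ideal of $\oo'$. By the first property in Theorem~\ref{thm:kk}, there is a power $q$ of $p$ such that $x^q\in K^\times\cdot(1+\mm')$ for all $x\in L^\times$. Raising to the $q$-th power therefore defines a homomorphism $L^\times\ra K^\times/(1+\mm)$, and hence a ring homomorphism
$$
\theta:\wedge^*(L^\times)\ra R,\qquad\text{with}\quad\theta(\omega)=q^i\alpha.
$$
For $a\in\kappa^\times$, the element $a^q$ lies in $\oo/\mm$. Sending $\{a\}$ to $\{u\}$, where $u\in\oo^\times$ is any lift of $a^q$, defines a ring homomorphism $\iota:\bK_*(\kappa)\ra R$, because $1-u$ is a lift of $(1-a)^q$. By construction, $\theta(\beta_I)=\iota(\bar\beta_I)$. Applying $\theta$ to \eqref{eqn:expand} we get
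$$
q^i\alpha=\iota(\bar\beta_\emptyset)\quad\text{in } R,
$$
and $q$ is invertible modulo $\ell^n$.
\end{proof}

\section{Main theorem}
\label{sect:main}

We first describe the universal spaces. Let
\begin{equation}
\label{eqn:central}
1\ra Z\ra G^c\stackrel{\pi_a}{\longrightarrow}G^a\ra1
\end{equation}
be a central extension of finite $\ell$-groups, with $G^a$ abelian. Decompose the regular representation into eigenspaces of $Z$,
$$
V=k[G^c]=\bigoplus_{j\in J}V_j,\qquad J=\Hom(Z,k^\times),
$$
and put $\bP=\prod_{j\in J}\bP(V_j)$. The group $G^a$ acts on each factor, and faithfully on the factor $\bP(k[G^a])$. Let $\bP^\circ\subset\bP$ be the complement of the fixed loci of the nontrivial elements of $G^a$; each of these loci is a union of products of projectivized eigenspaces. The torsor $\bP^\circ\ra\bP^\circ/G^a$ turns a class $\alpha^a\in\rH^i(G^a)$ into a class $\alpha_\bP\in\rH^i_{et}(\bP^\circ/G^a)$.

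\begin{thm}
\label{thm:main}
Let $K=k(X)$ be a function field over $k=\bar{\F}_p$, and let $\alpha\in\rH^i_{nr}(G_K,\Z/\ell^n)$, with $\ell\ne p$ and $i\ge2$. There exist an extension \eqref{eqn:central}, a surjection $\rho:G_K\ra G^c$, and a sum $\alpha^a\in\rH^i(G^a)$ of cup products of classes of degree one, such that
\begin{enumerate}
\item $\alpha=\rho^*\alpha^c$, where $\alpha^c=\pi_a^*\alpha^a$;
\item $\alpha^c$ is unramified, i.e., it defines an element of $\rH^i_{s,nr}(G^c)$;
\item $\alpha_\bP$ is unramified at the generic point of $\bP^\circ/G^a$, and $\alpha$ is its pullback under a rational map $X\dashrightarrow\bP^\circ/G^a$.
\end{enumerate}
Conversely, every class in $\rH^i(G_K)$ induced from an unramified class on such a group $G^c$ is unramified.
\end{thm}

The central step is the assertion made in the Introduction.

\begin{prop}
\label{prop:key}
For $\alpha$ as in Theorem~\ref{thm:main}, the class $h(\alpha)\in\rH^i(\G^c_K)$ is unramified at every $\sigma\in\G^c_K$.
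\end{prop}

\begin{proof}
Let $C$ be the centralizer of $\sigma$, and let $(\oo,\mm)$ be the valuation ring attached to $\sigma$ by Proposition~\ref{prop:valuation}. By Lemma~\ref{lemm:heisenberg}, all elements of $C$ alternate with $\sigma$, so $\chi_f|_C=0$ for $f\in1+\mm$. By Proposition~\ref{prop:units}, $h(\alpha)|_C$ is a sum of cup products of the $\chi_u|_C$ with $u\in\oo^\times$. It is therefore inflated from $C/N$, where
$$
N=\{\tau\in C\mid\tau(u)=0\text{ for all }u\in\oo^\times\}.
$$
If $\sigma\in N$, we are done. Otherwise choose $u\in\oo^\times$ with $\sigma(u)\ne0$. On $\oo^\times$, every $\tau\in C$ is a multiple of $\sigma$, so $N$ is the kernel of $\chi_u|_C$. Then $C/N\simeq\Z_\ell$ has no cohomology in degree $i\ge2$, and $h(\alpha)|_C=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\alpha$ as a sum of symbols, using Theorem~\ref{thm:bk}. The finitely many homomorphisms $\chi_f\bmod\ell^n$ which occur factor through a finite abelian quotient $G_0$ of $\G^c_K$. Thus $h(\alpha)$ is the inflation of a sum of cup products $\beta\in\rH^i(G_0)$. By Proposition~\ref{prop:key} and Lemma~\ref{lemm:compact}, there is a finite quotient $\G^c_K\ra G^c\ra G_0$ such that the inflation $\alpha^c$ of $\beta$ is unramified at every element of $G^c$. Put $Z=[G^c,G^c]$, which is central, and let $\alpha^a$ be the inflation of $\beta$ to $G^a=G^c/Z$. Then (1) holds by construction, and (2) by Lemma~\ref{lemm:criterion}. The converse is Lemma~\ref{lemm:twist}(2).

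For (3), let $V^\circ\subset\prod_j(V_j\setminus\{0\})$ be the preimage of $\bP^\circ$. It is a torsor over $\bP^\circ$ under the torus $\mathbb G_m^J$, and $Z$ acts on it through an embedding into this torus. Hence $G^c$ acts freely on $V^\circ$, and
$$
V^\circ/G^c\ra\bP^\circ/G^a
$$
is a torsor under the split torus $\mathbb G_m^J/Z$, along which $\alpha_\bP$ pulls back to $\alpha^c_V$. By Hilbert 90, the corresponding extension of function fields is purely transcendental. So $\alpha_\bP$ is unramified, by (2) and Lemma~\ref{lemm:ext}. Composing with the morphism $\Spec(K)\ra V^\circ/G^c$ of Lemma~\ref{lemm:twist}(1) gives the required rational map.
\end{proof}

\begin{rema}
The hypothesis $i\ge2$, which is also that of \cite[Theorem 7.1]{bt}, cannot be weakened to $i\ge1$. An unramified class of degree one on $V/G^c$ or $\bP/G^a$ dies on the rational variety $V$ or $\bP$, so it is a character of the acting group. It is trivial, because each group element lies in the inertia group of a monomial divisorial valuation centered at one of its fixed points. On the other hand, an abelian surface has nonzero unramified classes of degree one.
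\end{rema}

\end{document}
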